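\documentclass[11pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\glp}{\mathsf{GLP}}
\newcommand{\gllam}{\mathsf{GLP}_\Lambda}
\newcommand{\gl}{\mathsf{GL}}
\newcommand{\J}{\mathsf{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\mods}{\mathop{\rm mod}}

\begin{document}

\title{On conservativity for provability logics\\ with linearly ordered modalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Beklemishev, Fern\'andez-Duque and Joosten that, for any linear order $\Lambda$, the provability logic $\gllam$ is conservative over its restriction to any set of modalities. The proof is finitary and uses only truth tables and L\"ob's rule. It also yields a decision procedure, the reduction of $\glp$ to the logic $\J$, and the irreflexivity of the orderings on worms.
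\end{abstract}

\section{Introduction}

Japaridze's logic $\glp_\omega$ describes an increasing sequence of provability predicates \cite{Japaridze,Ignatiev}. Its applications to ordinal analysis \cite{Bek04} led to versions with transfinitely many modalities \cite{Bek05}, and then to the logics $\gllam$, where $\Lambda$ is any linear order \cite{BFJ}. The central result about the latter, due to Beklemishev, Fern\'andez-Duque and Joosten \cite{BFJ}, is that a theorem of $\gllam$ can be derived without modalities other than those it contains. This reduces $\gllam$ to $\glp_\omega$.

The proof in \cite{BFJ} rests on two results of Beklemishev \cite{Bek10}: the Kripke completeness of a subsystem $\J$, and a reduction of $\glp_\omega$ to $\J$. Most of the difficulty lies in the second, which was obtained by blowing up finite models into infinite ones. It has since been derived from arithmetical semantics \cite{Bek11}, from topological semantics \cite{BG}, and from Shamkanov's cut elimination theorem for nested sequents \cite{Shamkanov}. Cut-free derivations in Shamkanov's calculus introduce no new modalities, so they give another route to conservativity, on which the work goes into eliminating cuts.

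In this paper we argue directly from the axioms. Given a derivation of $\phi$, we associate with each truth assignment to the variables and boxed subformulas of $\phi$ an increasing family of finite theories. Reading $[\alpha]\theta$ as `$\theta$ belongs to the $\alpha$-th theory' makes every line of the derivation true. One application of L\"ob's rule, in the language of $\phi$, then allows us to disregard the assignments that disagree with this reading. We need no auxiliary logic, completeness theorem or sequent calculus, and no preliminary passage to $\glp_\omega$. Section~\ref{sec:reduction} contains the whole argument.

Several ingredients have precedents. Evaluating a box by derivability is the idea of Meyer's metavaluations \cite{Meyer}, a relative of Kleene's slash \cite{Kleene}. The work closest in spirit is that of Mojtahedi and Sierra Miranda \cite{MS}, whose \emph{provability models} attach propositional theories to the worlds of a Kripke model, and who prove soundness and completeness of $\glp_\omega$ for such models. Our way of passing from one theory to the next imitates the arithmetical interpretation of $\glp_\omega$. Lemma~\ref{lem:loeb} is a variant of the familiar finite completeness argument for the G\"odel--L\"ob logic $\gl$ (see \cite{Boolos}), and the formulas $C_\gamma(v)$ used there record conditions on $\J$-models and instances of monotonicity found in \cite{Bek10}. What we add is the construction of the theories from a single truth assignment, together with Lemma~\ref{lem:transfer}, which takes the place of the blow-up construction.

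\section{The logic $\gllam$ and its restrictions}

Let $\Lambda$ be a linear order, whose elements we call \emph{modals}. Formulas of $\cL_\Lambda$ are generated from variables and $\top$ by $\neg$, $\wedge$ and the operators $[\alpha]$ for $\alpha\in\Lambda$. The other connectives are abbreviations, and $\la\alpha\ra$ stands for $\neg[\alpha]\neg$. The set of modals in $\phi$ is denoted $\mods\phi$. By a \emph{tautology} we mean a formula that is true under every assignment of truth values to variables and boxed formulas.

\begin{definition}
The axioms of $\gllam$ are the tautologies and all formulas
\[
\begin{array}{lll}
{\rm(i)} & [\alpha](\chi\to\psi)\to([\alpha]\chi\to[\alpha]\psi), & \\
{\rm(ii)} & [\alpha]([\alpha]\chi\to\chi)\to[\alpha]\chi, & \\
{\rm(iii)} & [\alpha]\chi\to[\beta][\alpha]\chi & \text{for }\alpha\leq\beta,\\
{\rm(iv)} & \la\alpha\ra\chi\to[\beta]\la\alpha\ra\chi & \text{for }\alpha<\beta,\\
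{\rm(v)} & [\alpha]\chi\to[\beta]\chi & \text{for }\alpha\leq\beta.
\end{array}
\]
Its rules are modus ponens and, for each $\alpha$, necessitation $\chi\,/\,[\alpha]\chi$.
\end{definition}

A subset $S\subseteq\Lambda$ carries the induced order, and so determines a language $\cL_S$ and a logic $\glp_S$. Thus a derivation in $\glp_S$ is a derivation in $\gllam$ all of whose modals lie in $S$.

Each $\glp_S$ is closed under \emph{L\"ob's rule}: from $[\alpha]\chi\to\chi$ we obtain $[\alpha]\chi$ by necessitation and (ii), and hence $\chi$. Also, up to double negation, (iv) says that $\neg[\alpha]\chi\to[\beta]\neg[\alpha]\chi$ for $\alpha<\beta$.

\section{Reduction of $\gllam$ to the modals of a formula}\label{sec:reduction}

Our goal in this section is the following result.

\begin{theorem}[\cite{BFJ}]\label{thm:main}
Let $\Lambda$ be a linear order, $S\subseteq\Lambda$ and $\phi\in\cL_S$. Then $\gllam\vdash\phi$ if and only if $\glp_S\vdash\phi$.
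\end{theorem}

We first describe certain sets of truth assignments whose disjunction is provable in $\glp_S$. From a derivation of $\phi$ in $\gllam$ we then extract such a set, all of whose members satisfy $\phi$.

\subsection{States}

Fix $\phi\in\cL_S$ and let $B$ be the set of its subformulas of the form $[\gamma]\theta$. A \emph{state} is any assignment $v$ of truth values to the variables of $\phi$ and the elements of $B$. It evaluates all Boolean combinations of subformulas of $\phi$, and such a combination is a tautology if it holds in every state. Let $\chi_v$ be the conjunction of literals that holds in $v$ and in no other state.

For $\gamma\in\mods\phi$, let $C_\gamma(v)$ be the conjunction of
\begin{itemize}
\item $\theta$ and $[\delta]\theta$, for each $[\delta]\theta\in B$ true in $v$ with $\delta\leq\gamma$;
\item $\neg[\delta]\theta$, for each $[\delta]\theta\in B$ false in $v$ with $\delta<\gamma$.
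\end{itemize}
Applying (v), (iii) and (iv), respectively, to the three kinds of conjuncts gives
\begin{equation}\label{eq:C}
\glp_S\vdash\chi_v\to[\gamma]C_\gamma(v).
\end{equation}

\begin{definition}
A set $X$ of states \emph{supports} a state $v$ if, for every $[\gamma]\theta\in B$ false in $v$, some $w\in X$ satisfies $C_\gamma(v)\wedge\neg\theta$. We call $X$ \emph{closed} if it contains every state it supports.
\end{definition}

\begin{lemma}\label{lem:loeb}
If $X$ is closed, then $\glp_S$ proves $E:=\bigvee_{w\in X}\chi_w$.
\end{lemma}

\begin{proof}
If $B$ is empty, then $X$ contains all states and $E$ is a tautology. Otherwise let $\mu$ be the least modal in $\phi$.

Consider a state $v\notin X$. As $X$ does not support $v$, there is $[\gamma]\theta\in B$, false in $v$, such that $E\wedge C_\gamma(v)\to\theta$ is a tautology. Hence $\glp_S$ proves $[\gamma]E\wedge[\gamma]C_\gamma(v)\to[\gamma]\theta$. Since $\chi_v$ implies $\neg[\gamma]\theta$, it follows from \eqref{eq:C} that
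\begin{equation}\label{eq:E}
\glp_S\vdash[\gamma]E\to\neg\chi_v.
\end{equation}
By (v), we get $\glp_S\vdash[\mu]E\to\neg\chi_v$ for every $v\notin X$. Therefore $\glp_S\vdash[\mu]E\to E$, and L\"ob's rule yields $E$.
\end{proof}

\subsection{The theories of a state}

Now let $\pi$ be a derivation of $\phi$ in $\gllam$. Let $\Gamma$ be the set of subformulas of lines of $\pi$, and $R$ the set of modals in $\pi$. Both sets are finite.

\begin{definition}
For a state $v$ we define $T_\alpha(v)$ by recursion on $\alpha\in R$. It is the least set $T\subseteq\Gamma$ such that
\begin{enumerate}
\item[\rm(a)] every line of $\pi$ is in $T$;
\item[\rm(b)] if $[\alpha]\theta\in B$ is true in $v$, then $\theta\in T$;
\item[\rm(c)] for each $\delta<\alpha$ in $R$, the set $T$ includes $T_\delta(v)$ and contains every $\neg[\delta]\theta\in\Gamma$ with $\theta\notin T_\delta(v)$;
\item[\rm(d)] $T$ is closed under modus ponens, and if $\theta\in T$ and $[\alpha]\theta\in\Gamma$, then $[\alpha]\theta\in T$.
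\end{enumerate}
The truth assignment $v^*$ agrees with $v$ on the variables of $\phi$, makes all other variables false, and evaluates the boxed formulas of $\Gamma$ by
\[
v^*\models[\alpha]\theta\quad\Longleftrightarrow\quad\theta\in T_\alpha(v).
\]
\end{definition}

We do not require $T_\alpha(v)$ to be consistent. The next lemma holds for all states.

\begin{lemma}\label{lem:sound}
Every line of $\pi$ is true under $v^*$.
\end{lemma}

\begin{proof}
We use induction along $\pi$, writing $T_\alpha$ for $T_\alpha(v)$. Tautologies and modus ponens are immediate. A line obtained by necessitation is true by (a). Axiom (i) holds by (d), and Axiom (v) by (c).

For (ii), suppose that $[\alpha]\chi\to\chi$ is in $T_\alpha$. Then so is $[\alpha]([\alpha]\chi\to\chi)$, by (d). The axiom itself is in $T_\alpha$ by (a), so two applications of modus ponens give $\chi\in T_\alpha$. For (iii), if $\chi\in T_\alpha$, then $[\alpha]\chi\in T_\alpha\subseteq T_\beta$. For (iv), if $v^*\models\la\alpha\ra\chi$, then $\neg\chi\notin T_\alpha$, whence $\la\alpha\ra\chi\in T_\beta$ by (c). In each case the formulas involved are subformulas of the axiom, and so belong to $\Gamma$.
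\end{proof}

Call a state $v$ \emph{faithful} if $v$ and $v^*$ agree on $B$. They then agree on all subformulas of $\phi$.

\begin{lemma}\label{lem:transfer}
Let $v$ be a state and $\gamma\in\mods\phi$. If $w$ is faithful and $w\models C_\gamma(v)$, then $w^*$ satisfies every formula in $T_\gamma(v)$.
\end{lemma}

\begin{proof}
Since $w\models C_\gamma(v)$, the states $v$ and $w$ agree on all $[\delta]\theta\in B$ with $\delta<\gamma$, and each $[\gamma]\theta\in B$ true in $v$ is true in $w$. By the definition of the theories,
\begin{equation}\label{eq:T}
T_\delta(v)=T_\delta(w)\ \text{ for }\delta<\gamma,\qquad T_\gamma(v)\subseteq T_\gamma(w).
\end{equation}
We show by induction on $\delta\in R$, $\delta\leq\gamma$, that $w^*$ satisfies $T_\delta(v)$. It suffices to check that the members of $T_\delta(v)$ true under $w^*$ form a set meeting the four conditions that define $T_\delta(v)$.
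\begin{enumerate}
\item[(a)] The lines of $\pi$ are true under $w^*$ by Lemma~\ref{lem:sound}.
\item[(b)] If $[\delta]\theta\in B$ is true in $v$, then $\theta$ is a conjunct of $C_\gamma(v)$. So $w\models\theta$, and $w^*\models\theta$ by faithfulness.
\item[(c)] Let $\varepsilon<\delta$ be in $R$. By the induction hypothesis $w^*$ satisfies $T_\varepsilon(v)$. If $\neg[\varepsilon]\theta\in\Gamma$ and $\theta\notin T_\varepsilon(v)$, then $\theta\notin T_\varepsilon(w)$ by \eqref{eq:T}, that is, $w^*\models\neg[\varepsilon]\theta$.
\item[(d)] Modus ponens preserves truth. If $[\delta]\theta\in\Gamma$ and $\theta\in T_\delta(v)$, then $\theta\in T_\delta(w)$ by \eqref{eq:T}, that is, $w^*\models[\delta]\theta$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implication from right to left is trivial. For the converse, fix a derivation $\pi$ of $\phi$ in $\gllam$ and let $X$ be the set of faithful states.

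We claim that $X$ is closed. Suppose that $X$ supports $v$, and let $[\gamma]\theta\in B$. If this formula is true in $v$, then $\theta\in T_\gamma(v)$ by (b). If it is false in $v$, then some faithful $w$ satisfies $C_\gamma(v)\wedge\neg\theta$. Thus $w^*\not\models\theta$, and $\theta\notin T_\gamma(v)$ by Lemma~\ref{lem:transfer}. So $v$ is faithful, as claimed.

By Lemma~\ref{lem:loeb}, $\glp_S$ proves $E=\bigvee_{w\in X}\chi_w$. By Lemma~\ref{lem:sound}, every faithful state satisfies $\phi$, so $E\to\phi$ is a tautology. Hence $\glp_S\vdash\phi$.
\end{proof}

The proof handles only states, sets of states and subsets of $\Gamma$, all computed from $\pi$ by bounded searches, and it writes down the new derivation explicitly. It can therefore be carried out in Elementary Arithmetic whenever $\Lambda$ is an elementary ordering that is provably linear there.

\subsection{Consequences}

Suppose that $\phi$ has $n$ modals, and let $\hat\phi$ result from renaming them $0,\dots,n-1$ in increasing order.

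\begin{corollary}[\cite{BFJ}]
$\gllam\vdash\phi$ iff $\glp_n\vdash\hat\phi$ iff $\glp_\omega\vdash\hat\phi$.
\end{corollary}

\begin{proof}
The logics $\glp_{\mods\phi}$ and $\glp_n$ differ only by this renaming. Apply Theorem~\ref{thm:main} to $\mods\phi\subseteq\Lambda$ and to $n\subseteq\omega$.
\end{proof}

In \cite{BFJ} the decidability of $\gllam$ is inherited from that of $\glp_\omega$. Here it can be read off the proof. Support is monotone in $X$, so there is a least closed set $G_\phi$. It is computed by starting from the empty set and repeatedly adding supported states, which requires only the order on $\mods\phi$.

\begin{corollary}\label{cor:decide}
$\gllam\vdash\phi$ iff every state in $G_\phi$ satisfies $\phi$. In particular, $\gllam$ is decidable if $\Lambda$ is recursive.
\end{corollary}

\begin{proof}
If $\phi$ is derivable, the faithful states form a closed set of states satisfying $\phi$, and this set includes $G_\phi$. The converse follows from Lemma~\ref{lem:loeb}.
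\end{proof}

We can also recover the reduction on which the original proof depended, in the form given in \cite{BFJ}. Let $\J_S$ be $\glp_S$ with (v) replaced by the schema $[\alpha]\chi\to[\alpha][\beta]\chi$ for $\alpha\leq\beta$. Write $\Box\psi$ for $\bigwedge_{\gamma\in\mods\phi}[\gamma]\psi$. Let $N$ be the conjunction of all $[\delta]\theta\to[\gamma]\theta$ with $[\delta]\theta\in B$ and $\delta<\gamma\in\mods\phi$, and put $N^+:=N\wedge\Box N$.

\begin{corollary}[\cite{Bek10,BFJ}]
For $\phi\in\cL_S$, we have $\gllam\vdash\phi$ iff $\J_S\vdash N^+\to\phi$.
\end{corollary}

\begin{proof}
From right to left, note that $\gllam$ proves $N^+$ and the axioms of $\J_S$. Conversely, let $E$ be as in the proof of Theorem~\ref{thm:main}. The only instances of (v) needed for \eqref{eq:C} and \eqref{eq:E} are conjuncts of $N$, so $\J_S\vdash N\wedge\Box E\to E$. By (iii) and the new schema, $\J_S\vdash\Box N\to\Box N^+$. Thus $\J_S\vdash\Box\psi\to\psi$ for $\psi:=(N^+\to E)$.

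We now remove the conjuncts of $\Box\psi$, starting with the largest modal. Suppose that $\J_S\vdash P\wedge[\gamma]\psi\to\psi$, where $P$ is a conjunction of formulas $[\delta]\psi$ with $\delta<\gamma$. By (iii), $P$ implies $[\gamma]P$, hence $[\gamma]([\gamma]\psi\to\psi)$, hence $[\gamma]\psi$. So $\J_S\vdash P\to\psi$. In the end we obtain $\J_S\vdash N^+\to E$, and $E\to\phi$ is a tautology.
\end{proof}

\section{Worms and irreflexivity}

A \emph{worm} is a formula $\la\alpha_1\ra\dots\la\alpha_k\ra\top$ with $k\geq0$, and $A<_\alpha A'$ means that $\gllam\vdash A'\to\la\alpha\ra A$. One purpose of Theorem~\ref{thm:main} in \cite{BFJ} was to prove by finitary means that these relations are irreflexive. That proof also appeals to the analysis of the closed fragment of $\glp_\omega$ in \cite{BJV}, which we can now do without.

\begin{theorem}[\cite{BFJ}]
For every linear order $\Lambda$ and every $\alpha\in\Lambda$, the relation $<_\alpha$ is irreflexive on worms.
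\end{theorem}

\begin{proof}
Suppose that $\gllam\vdash A\to\la\alpha\ra A$. By contraposition and L\"ob's rule, $\gllam\vdash\neg A$. Extend $\Lambda$ to $\Lambda'$ by a new greatest element $\lambda$, and reason in $\glp_{\Lambda'}$.

For each worm $D$ over $\Lambda$ we have $\la\lambda\ra\top\to D$, by induction on its length. Indeed, $D\to[\lambda]D$ holds by (iv), or trivially if $D=\top$. So $\la\lambda\ra\top\to D$ yields $\la\lambda\ra\top\to\la\lambda\ra D$, and then $\la\lambda\ra\top\to\la\delta\ra D$ for every $\delta\in\Lambda$, by (v). Taking $D=A$, we conclude that $\glp_{\Lambda'}\vdash[\lambda]\bot$.

However, the formula $\phi=[\lambda]\bot$ has just two states: $w$, in which it is true, and $v$, in which it is false. The empty set supports $w$, and $\{w\}$ supports $v$ because $C_\lambda(v)$ is the empty conjunction. Hence $v\in G_\phi$, contradicting Corollary~\ref{cor:decide}.
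\end{proof}

\end{document}
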